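# Polynomial-time Bayesian inference for Gaussian mixtures with an unbounded number of components

Claude

*Autonomous unpublished manuscript*

**Abstract.** Statistical guarantees for Bayesian mixtures with an unknown or growing number of components concern the exact posterior, for which no general polynomial-time algorithm has been known. We give one for univariate Gaussian location mixtures, under both the mixture of finite mixtures prior and the Dirichlet process prior, with a normal or uniform base measure. The algorithm samples from the posterior to total variation error $\epsilon$ and computes the marginal likelihood to relative error $\epsilon$. It runs in time polynomial in $n$ and $1/\epsilon$ on every data set with $\max_i|x_i|=O(\sqrt{\log n})$. It needs no separation, initialization or bound on the number of components, and the model may be misspecified. We also show that, on every such data set, the posterior uses $O(\log n)$ components or clusters. The results extend to one-parameter exponential families and, on a slightly smaller data range, to location-scale Gaussian mixtures.

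## 1. Introduction

A Bayesian mixture model lets the data decide how many components are needed. The two standard priors for this purpose are the mixture of finite mixtures (MFM), which puts a prior on the number of components [19, 25], and the Dirichlet process (DP) [6, 18]. This paper asks whether their posteriors can be computed in polynomial time.

The statistical theory is well developed. Heinrich and Kahn [12] and Wu and Yang [30] found the minimax rates for the mixing distribution. Guha, Ho and Nguyen [9] proved contraction of the MFM posterior at a fixed finite mixture, and Ascolani [2] obtained nearly optimal contraction for the DP. Ohn and Lin [22], whose work is our starting point, let the number of components grow with the sample size and obtained adaptive, nearly minimax rates. They point to computation as a drawback of the approach: the theorems describe the exact posterior, while the available Markov chains may mix poorly.

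Much less has been proved about computation. Summing over all partitions of the data takes exponential time. The usual samplers [6, 21, 25] converge, and some are uniformly ergodic [23], but this does not give a polynomial running time. Tosh and Dasgupta gave lower bounds on the mixing time of the Gibbs sampler [26], and showed that posterior sampling is hard when the dimension is part of the input [27]. Mou et al. [20] proved polynomial mixing for a power posterior with two symmetric components. Wang, Chen and Chewi [29] treat large samples when the number of components, the weights and the covariances are known. For the DP, Franzolini and Gaffi [7] bound the cost of one iteration of the slice sampler, and Bhattacharya [3] proposes a method for independent sampling. We know of no earlier polynomial bound for either prior that holds for general continuous data, even in one dimension.

Our contributions are the following.

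1. We show that the MFM posterior has $O(\log n)$ components on every data set of sub-Gaussian range (Theorem 2.1).
2. We sample from this posterior and approximate its marginal likelihood in polynomial time (Theorem 2.2).
3. We extend both results to exponential family kernels and to location-scale Gaussian kernels (Theorems 2.4 and 2.5).
4. We prove the corresponding results for DP mixtures, including the conjugate normal model (Theorem 3.1).

The likelihood is essentially determined by $O(\log n)$ moments of the mixing distribution [8], but a grid for these moments has $n^{O(\log n)}$ points. Three steps bring the cost down to a polynomial.

The first is a version of Carathéodory's theorem for prior distributions. The classical theorem replaces one mixing distribution by another with few atoms, as in [8, 17]. We move the prior mass of all configurations onto those with $O(\log n)$ atoms, and lose only a polynomial factor in density. The second step approximates the log-likelihood by the maximum of a short list of quadratic functions of the mixing distribution, so that the atoms interact only in pairs.

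The third step integrates out $k$ exchangeable atoms with a polynomial pair interaction of degree $D$. The cost depends on $k$ and $D$ only through $2^{O(k+D)}$. We use recurrences from integration by parts, an idea taken from creative telescoping and related methods [4, 11, 15, 16]. The symmetry under relabeling is essential here: without it our argument would give $n^{O(\log\log n)}$.

The degree of our polynomial is large. The results settle a question of complexity and do not supply a practical replacement for Markov chain methods. Multivariate data and data of polynomial range remain open.

Section 2 states the results for the MFM and Section 3 those for the DP. The proofs are in Appendix A, except for the changes needed for location-scale mixtures, which are in Appendix B.

## 2. Main results

### 2.1. Notations

We write $[n]=\{1,\dots,n\}$, and $|G|$ for the total mass of a finite measure $G$. The data $x_1,\dots,x_n$ are arbitrary real numbers, and $R=\max_i|x_i|$. The letter $C$ and the symbol $O(\cdot)$ stand for constants that depend only on the kernel family and on the constants in the prior.

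Running times count bit operations of a randomized Turing machine. We assume that the real inputs (the data, the hyperparameters, the log prior probabilities of $k$, and the values of the functions defining the model) can be computed to $P$ binary places in time polynomial in $P$, $n$ and $k$.

### 2.2. Gaussian location mixtures

Let $f(\cdot,\theta)$ be the $N(\theta,1)$ density. For a prior $\Pi$ on the mixing distribution $\nu$, the marginal likelihood is
$$Z_n=\int\prod_{i=1}^n\Big\{\int f(x_i,\theta)\,\nu(d\theta)\Big\}\,\Pi(d\nu).$$
Let $\mathcal C$ be the partition of $[n]$ that groups observations drawn from the same component.

### 2.3. Prior distribution

The MFM prior draws $k\ge1$ from a distribution $p$, which may depend on $n$, and then draws $k$ weights and $k$ atoms independently.

**Assumption P.**

- **(P1)** There are constants $b,k_1\ge1$ and $q\in(0,1)$ such that $p(k)\ge\exp\{-b(k+\log n)^b\}$ for all $k$, and $p(k+1)\le q\,p(k)$ for $k\ge k_1$.
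- **(P2)** The weights are $\mathrm{Dirichlet}(\gamma,\dots,\gamma)$ for a constant $\gamma\in(0,1]$.
- **(P3)** The atoms are i.i.d. from $H$, which is either $N(0,\tau^2)$ or uniform on $[-L,L]$.

**Example 1.** Geometric and shifted Poisson distributions with fixed parameters satisfy (P1). So do the geometric and Poisson priors with sample size dependent parameters in [22, Example 1].

For an accuracy $\epsilon\in(0,1)$, define
$$m=\log(2n/\epsilon)+\begin{cases}R^2&\text{if $H$ is normal},\\ R&\text{if $H$ is uniform}.\end{cases}\tag{2.1}$$

### 2.4. Posterior computation

The first result bounds the number of components that an algorithm has to consider.

**Theorem 2.1.** *Under Assumption P, for every data set and every $\epsilon\in(0,1)$,*
$$\Pi(k>Cm\mid x_1,\dots,x_n)\le\epsilon .$$

This is a Bayesian counterpart of the self-regularization of the nonparametric maximum likelihood estimator [10, 24]. The posterior number of components can diverge under misspecification [5]. For sub-Gaussian data, the theorem shows that it does so at most logarithmically.

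The next theorem is the main result.

**Theorem 2.2.** *Under Assumption P, there is a randomized algorithm that, for every data set and every $\epsilon\in(0,1)$, stops within $e^{Cm}$ steps and returns*

*(a) a pair $(k,\mathcal C)$ whose law is within total variation distance $\epsilon$ of its posterior law;*

*(b) a number $\widehat Z$ such that $|\widehat Z/Z_n-1|\le\epsilon$ with probability at least $1-\epsilon$.*

*The time is polynomial in $n$ and $1/\epsilon$ if $R=O(\sqrt{\log n})$. For uniform $H$, it suffices that $R=O(\log n)$.*

Given $(k,\mathcal C)$, the weights are Dirichlet and the atoms are independent normal, truncated normal or uniform variables. Drawing them produces a mixing distribution $\hat\nu$ with the same total variation error. Since the maximum of $n$ sub-Gaussian variables is $O(\sqrt{\log n})$ with probability tending to one, taking $\epsilon=1/n$ gives the following.

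**Corollary 2.3.** *Let the data be i.i.d. from a distribution whose sub-Gaussian norm is bounded uniformly in $n$. With probability tending to one the algorithm runs in polynomial time, and*
$$\sup_{\mathcal U}\big|\mathsf P(\hat\nu\in\mathcal U\mid X_{1:n})-\Pi(\nu\in\mathcal U\mid X_{1:n})\big|\le 1/n .$$

The corollary covers every Gaussian mixture whose mixing distribution is supported on $[-L,L]$, however many components it has. Thus each contraction or model selection theorem for these posteriors also holds for the output of a polynomial-time algorithm.

### 2.5. Extension to general mixture models

**Assumption F.**

- **(F1)** The kernel is $f(x,\theta)=f_0(x)\exp\{t(x)\theta-A(\theta)\}$, where $\theta$ ranges over a compact interval in the interior of the natural parameter space.
- **(F2)** On this interval, $H$ has a density that is bounded and bounded away from zero.

**Theorem 2.4.** *Under (P1), (P2) and Assumption F, the bound of Theorem 2.1 and the algorithm of Theorem 2.2 are available with $m=\log(2n/\epsilon)+\max_i|t(x_i)|$.*

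**Example 2.** Assumption F covers Poisson mixtures, Gaussian scale mixtures and gamma mixtures with known shape. Under any mixture in the model, $t(X)$ has exponential tails, so the running time is polynomial with probability tending to one.

Components may also have their own unknown variances.

**Theorem 2.5.** *Let the kernel be $N(\mu,\sigma^2)$, and let $H$ be uniform on $[-L,L]\times[\sigma_0,\sigma_1]$ with $\sigma_0>0$. Fix $c>0$. Under (P1) and (P2), the bound of Theorem 2.1 and the algorithm of Theorem 2.2 are available with $m=\log(2n/\epsilon)+R^{2+c}$ and constants depending also on $c$.*

## 3. Dirichlet process mixtures

Now let $\nu\sim\mathrm{DP}(\kappa,H)$. We allow the concentration parameter to depend on $n$, subject to
$$\exp\{-b(1+\log n)^b\}\le\kappa\le b\tag{3.1}$$
for a constant $b$. This includes any fixed $\kappa$ and the choice $\kappa\asymp n^{-a}$ proposed in [22].

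**Theorem 3.1.** *Let the kernel, $H$ and $m$ be as in Theorem 2.2, 2.4 or 2.5, and assume (3.1). For every data set and every $\epsilon\in(0,1)$:*

*(a) the posterior probability that $\mathcal C$ has more than $Cm$ blocks is at most $\epsilon$;*

*(b) in $e^{Cm}$ steps one can draw a partition whose law is within total variation distance $\epsilon$ of the posterior law of $\mathcal C$;*

*(c) in $e^{Cm}$ steps one can compute $\widehat Z$ such that $|\widehat Z/Z_n-1|\le\epsilon$ with probability at least $1-\epsilon$.*

Given $\mathcal C$, the cluster parameters are independent, and given these, $\nu$ is again a Dirichlet process. Part (b) therefore gives access to the whole posterior. Part (c) gives Bayes factors and predictive densities, which are ratios of marginal likelihoods.

## References

[1] Argiento, R., Bianchini, I. and Guglielmi, A. (2016). A blocked Gibbs sampler for NGG-mixture models via a priori truncation. *Stat. Comput.* 26.

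[2] Ascolani, F. (2026). Posterior concentration and adaptation of the mixing measure in Dirichlet process mixtures. arXiv:2606.29109.

[3] Bhattacharya, S. (2022). IID sampling from posterior Dirichlet process mixtures. arXiv:2206.09233.

[4] Bostan, A., Lairez, P. and Salvy, B. (2013). Creative telescoping for rational functions using the Griffiths–Dwork method. *ISSAC*.

[5] Cai, D., Campbell, T. and Broderick, T. (2021). Finite mixture models do not reliably learn the number of components. *ICML*.

[6] Escobar, M. and West, M. (1995). Bayesian density estimation and inference using mixtures. *JASA* 90.

[7] Franzolini, B. and Gaffi, F. (2026). Complexity bounds for Dirichlet process slice samplers. arXiv:2602.00878.

[8] Ghosal, S. and van der Vaart, A. (2001). Entropies and rates of convergence for maximum likelihood and Bayes estimation for mixtures of normal densities. *Ann. Statist.* 29.

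[9] Guha, A., Ho, N. and Nguyen, X. (2021). On posterior contraction of parameters and interpretability in Bayesian mixture modeling. *Bernoulli* 27.

[10] Han, Y., Shen, Y. and Wu, Y. (2026). Self-regularization and structural adaptation of NPMLE for Gaussian mixture models in all dimensions. arXiv:2610.40566.

[11] Hayakawa, J. and Takemura, A. (2014). Estimation of exponential-polynomial distribution by holonomic gradient descent. arXiv:1403.7852.

[12] Heinrich, P. and Kahn, J. (2018). Strong identifiability and optimal minimax rates for finite mixture estimation. *Ann. Statist.* 46.

[13] James, L., Lijoi, A. and Prünster, I. (2009). Posterior analysis for normalized random measures with independent increments. *Scand. J. Stat.* 36.

[14] Jerrum, M., Valiant, L. and Vazirani, V. (1986). Random generation of combinatorial structures from a uniform distribution. *Theoret. Comput. Sci.* 43.

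[15] Lairez, P., Mezzarobba, M. and Safey El Din, M. (2019). Computing the volume of compact semi-algebraic sets. arXiv:1904.11705.

[16] Lasserre, J.-B. (2015). Computing Gaussian and exponential measures of semi-algebraic sets. arXiv:1508.06132.

[17] Lindsay, B. (1983). The geometry of mixture likelihoods: a general theory. *Ann. Statist.* 11.

[18] Lo, A. (1984). On a class of Bayesian nonparametric estimates: I. *Ann. Statist.* 12.

[19] Miller, J. and Harrison, M. (2018). Mixture models with a prior on the number of components. *JASA* 113.

[20] Mou, W., Ho, N., Wainwright, M., Bartlett, P. and Jordan, M. (2019). Sampling for Bayesian mixture models: MCMC with polynomial-time mixing. arXiv:1912.05153.

[21] Neal, R. (2000). Markov chain sampling methods for Dirichlet process mixture models. *J. Comput. Graph. Statist.* 9.

[22] Ohn, I. and Lin, L. (2020). Optimal Bayesian estimation of Gaussian mixtures with growing number of components. arXiv:2007.09284.

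[23] Petrone, S., Roberts, G. and Rosenthal, J. (1998). A note on convergence rates of Gibbs sampling for nonparametric mixtures. Preprint.

[24] Polyanskiy, Y. and Wu, Y. (2020). Self-regularizing property of nonparametric maximum likelihood estimator in mixture models. arXiv:2008.08244.

[25] Richardson, S. and Green, P. (1997). On Bayesian analysis of mixtures with an unknown number of components. *JRSS B* 59.

[26] Tosh, C. and Dasgupta, S. (2014). Lower bounds for the Gibbs sampler over mixtures of Gaussians. *ICML*.

[27] Tosh, C. and Dasgupta, S. (2019). The relative complexity of maximum likelihood estimation, MAP estimation, and sampling. *COLT*.

[28] Trefethen, L. (2013). *Approximation Theory and Approximation Practice*. SIAM.

[29] Wang, R., Chen, X. and Chewi, S. (2026). Sampling from constrained Gibbs measures: with applications to high-dimensional Bayesian inference. arXiv:2602.22369.

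[30] Wu, Y. and Yang, P. (2020). Optimal estimation of Gaussian mixtures via denoised method of moments. *Ann. Statist.* 48.

## Appendix A. Proofs

We treat the two priors together. Throughout, $\mathrm{Gamma}(a,N)$ has shape $a$ and rate $N$.

### A.1. Reduction to a common form

The unnormalized posterior weight of $(k,\mathcal C)$, or of $\mathcal C$, is its prior probability times $\prod_{S\in\mathcal C}Z(S)$, where $Z(S)=\int\prod_{i\in S}f(x_i,\theta)H(d\theta)$. These weights sum to $Z_n$.

If $H$ is normal, put $L=R+(1\vee\tau)\sqrt{2\log(100n/\epsilon)}$. The posterior of the atom of a block $S$ is normal, with mean in $[-R,R]$ and variance at most one. Both it and $H$ give mass at most $\epsilon/(50n)$ to $[-L,L]^c$. Conditioning $H$ on $[-L,L]$ thus changes each posterior weight by a factor between $e^{-\epsilon/25}$ and $e^{\epsilon/25}$. It suffices to treat the conditioned measure with accuracy $\epsilon/2$.

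Rescale the parameter interval to $\Theta=[-1,1]$, and drop the known factors of $f(x_i,\theta)$ that do not involve $\theta$. In every one-parameter case there is an integer $M=O(m)$, larger than any prescribed constant, with $n\le2^M$, $1/\epsilon\le2^M$ and the following properties.

- The likelihood of observation $i$ is $K_i(\theta)=K(t_i,\theta)$, where $K(t,\theta)=e^{t\theta-A(\theta)}$ and $|t_i|\le M$.
- $A$ is analytic, with $|A|\le M$, on a fixed complex neighborhood of $\Theta$.
- The density $h$ of $H$ is within a constant factor of the density $h_\beta\propto e^{-\beta\theta^2}$ on $\Theta$, for some $\beta\in[0,M]$.

We call a computation *fast* if it takes time $e^{O(M)}$.

We use Bernstein's theorem [28, Theorem 8.2]. If a function is analytic and bounded by $S$ inside the ellipse with foci $\pm1$ whose semiaxes sum to $\varrho>1$, then its Chebyshev interpolant of degree $D$ has error at most $4S\varrho^{-D}/(\varrho-1)$ on $[-1,1]$. Hence, for any $C$, polynomials of degree $O(M)$ approximate all $K(t,\cdot)$, $|t|\le M$, to within $e^{-CM}$.

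Sections A.1–A.3 use only the following two consequences.

- **(K1)** $|\log K_i|\le2M$, the function $\log K_i$ is $O(M)$-Lipschitz, and $|\log h|=O(M)$.
- **(K2)** There is a vector $v=(v_1,\dots,v_r)$ of $r=O(M)$ linearly independent rational polynomials, with $v_1=1$ and with degrees and bit lengths $M^{O(1)}$, such that each $K_i$ is uniformly within $e^{-2M}/(8n)$ of their span.

Here we can take $v=(1,\theta,\dots,\theta^{r-1})$. For the MFM we also arrange that $r\ge\max(k_1,1/\gamma)$.

**Unnormalized weights.** As in [1, 13], we work with unnormalized weights and discard the tiny jumps of the DP. Put $N=n+M$. For a finite measure $G$ on $\Theta$, define the concave function
$$\ell(G)=\sum_{i=1}^n\log G(K_i)-N|G|,\qquad G(K_i)=\int K_i\,dG .$$
Its maximum $\ell^*$ is attained at a measure of mass $n/N$.

For the MFM, set $\delta=0$ and
$$c_k=\frac{p(k)\,\Gamma(k\gamma)\,N^{n+k\gamma}}{\Gamma(\gamma)^k\,\Gamma(n+k\gamma)}.$$
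For the DP, set $\gamma=0$, $\delta=2^{-4M}$ and
$$c_k=\frac{\kappa^k}{k!}\,\frac{e^{-\kappa\Lambda}N^n\Gamma(\kappa)}{\Gamma(\kappa+n)},\qquad\Lambda=\int_\delta^\infty\frac{e^{-Nw}}{w}\,dw .$$
For $z=(z_1,\dots,z_k)$ with $z_j=(w_j,\theta_j)$, let $G_z$ be the measure with mass $w_j$ at $\theta_j$. Define
$$\rho(w,\theta)=w^{\gamma-1}h(\theta)\mathbf 1\{w>\delta\},\qquad \mu_k(z)=c_k\,e^{\ell(G_z)}\prod_{j\le k}\rho(z_j),$$
$$I_k=\int e^{\ell(G_z)}\prod_{j\le k}\rho(z_j)\,dz,\qquad Z=\sum_{k\ge1}c_kI_k .$$
We use the same symbol for a density and its measure. Draw $(k,z)$ from $\mu/Z$, and assign each $i$ independently to $j$ with probability proportional to $w_jK_i(\theta_j)$. This defines a partition.

For the MFM, separate the total mass from the normalized weights. This shows that $Z=Z_n$, that $(k,\mathcal C)$ has the posterior law, and that $|G_z|\sim\mathrm{Gamma}(n+k\gamma,N)$ given $k$.

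For the DP, sum over the labels of the blocks and over the number of unoccupied atoms. The partition $\mathcal C$ receives weight
$$\frac{\Gamma(\kappa)}{\Gamma(\kappa+n)}\prod_{S\in\mathcal C}\kappa\,(|S|-1)!\,Z(S)\,\mathsf P\{\mathrm{Gamma}(|S|,N)>\delta\}.$$
This is its posterior weight times a factor between $e^{-nN\delta}\ge1-2^{1-2M}$ and $1$.

In both cases it remains to sample $(k,G_z)$ under $\mu/Z$ and to estimate $Z$.

**Lemma A.1.** *Given $k$, the mass $|G_z|$ is stochastically smaller than $k\delta+\mathrm{Gamma}(n+k,N)$ and stochastically larger than $\mathrm{Gamma}(1,N)$.*

*Proof.* Condition on the assignment, and let $n_j$ count the observations assigned to $j$. The weights are then independent, with densities proportional to $w^{n_j+\gamma-1}e^{-Nw}$ on $(\delta,\infty)$. By monotonicity of likelihood ratios, $w_j-\delta$ is stochastically smaller than $\mathrm{Gamma}(n_j+1,N)$. For the same reason, $w_j$ is stochastically larger than $\mathrm{Gamma}(1,N)$ when $n_j\ge1$. ∎

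### A.2. Proof of the bounds on the number of components

Let $k>r$. For almost every $z$, any $r$ of the vectors $v(\theta_j)$ are linearly independent. For $S\subset[k]$ with $|S|=r$, define $(w^S_j)_{j\in S}$ by
$$\sum_{j\in S}w_j^S\,v(\theta_j)=\sum_{j\le k}w_j\,v(\theta_j).$$
Call $S$ *admissible* if $w^S\ge0$ and $\sum_{j\in S}w^S_j/w_j\le k$. Let $\alpha(z)$ be the number of admissible sets. Put $w_j'=w_j^{[r]}+\delta$ and $z'=(w'_j,\theta_j)_{j\le r}$.

**Lemma A.2.** *We have $\alpha(z)\ge1$ almost everywhere. The map $z\mapsto(z',z_{r+1},\dots,z_k)$ is injective and preserves Lebesgue measure. For almost every $z$ at which $[r]$ is admissible, $|G_{z'}|=|G_z|+r\delta$ and*
$$\ell(G_z)\le\ell(G_{z'})+1,\qquad\prod_{j\le r}\rho(z_j)\le(2k/r)^r\prod_{j\le r}\rho(z'_j).\tag{A.1}$$

*Proof.* Minimize $\sum_jy_j/w_j$ over the polytope of all $y\ge0$ with $\sum_jy_jv(\theta_j)=\sum_jw_jv(\theta_j)$. The point $y=w$ has value $k$, and a minimizing vertex has at most $r$ nonzero entries. Any set of size $r$ containing its support is admissible.

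With the other coordinates fixed, the map from $(w_1,\dots,w_r)$ to $(w_1',\dots,w_r')$ is a translation. This proves the second claim.

Let $G^\circ$ have weights $w^{[r]}$ at $\theta_1,\dots,\theta_r$. Since $v_1=1$, it has the same mass as $G_z$. By (K1) and (K2),
$$|G_z(K_i)-G^\circ(K_i)|\le\frac{|G^\circ|e^{-2M}}{4n}\le\frac{G^\circ(K_i)}{4n}.$$
Thus $\ell(G_z)\le\ell(G^\circ)+1/4$. Adding $\delta$ to each weight lowers $\ell$ by at most $Nr\delta\le1/2$.

Finally, $w_j>\delta$ gives $\sum_{j\le r}w'_j/w_j\le k+r\le2k$. By the inequality of arithmetic and geometric means, $\prod_{j\le r}w_j'/w_j\le(2k/r)^r$. Raise this to the power $1-\gamma\in[0,1]$. ∎

**Lemma A.3.** *For all $k>r$, we have $c_kI_k\le e^{CM-k/C}\,c_rI_r$.*

*Proof.* Write $j=k-r$, and let $\mathrm{vol}_j(s)$ be the $\rho^{\otimes j}$-measure of the set where the weights sum to at most $s$. If $[r]$ is admissible, then $w_{r+1}+\dots+w_k\le|G_{z'}|$. Symmetry and Lemma A.2 give
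$$I_k\le e\binom kr(2k/r)^r\,I_r\,\mathsf E_r\big[\mathrm{vol}_j(|G|)\big],\tag{A.2}$$
where $\mathsf E_r$ is expectation under the normalized measure $\mu_r$.

For the MFM,
$$\mathrm{vol}_j(s)=\frac{\Gamma(\gamma)^js^{j\gamma}}{\Gamma(j\gamma+1)},\qquad \mathsf E_r|G|^{j\gamma}=\frac{\Gamma(n+k\gamma)}{N^{j\gamma}\,\Gamma(n+r\gamma)}.$$
Therefore
$$\frac{c_kI_k}{c_rI_r}\le e\binom kr(2k/r)^r\,\frac{p(k)}{p(r)}\,\frac{\Gamma(k\gamma)}{\Gamma(r\gamma)\Gamma(j\gamma+1)} .$$
By log-convexity of $\Gamma$, the ratio $\Gamma(x+y)/\{\Gamma(x)\Gamma(y+1)\}$ is nondecreasing in $x\ge1$ and in $y\ge0$. So the last fraction is at most $\binom kr$. The right side is then at most $e(2ek/r)^{3r}q^{k-r}\le C^rq^{k/2}$.

For the DP, we have $\mathrm{vol}_j(s)\le\log^j(s/\delta)$, $c_k\binom kr=c_r\kappa^j/j!$ and $(2k/r)^r\le2^re^j$. Since $y^j/j!\le2^{-j}e^{2y}$ for $y\ge0$, (A.2) gives
$$\frac{c_kI_k}{c_rI_r}\le e\,2^{r-j}\,\mathsf E_r(|G|/\delta)^{2e\kappa}\le e^{O(M)}2^{-k}.$$
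The last step uses Lemma A.1 and $\kappa\le b$. ∎

There is consequently an integer $\bar k=O(M)$, $\bar k>r$, with $\sum_{k>\bar k}c_kI_k\le2^{-2M}Z$. The number of blocks is at most $k$. For one-parameter kernels, this proves Theorem 2.1, the corresponding part of Theorem 2.4, and Theorem 3.1(a).

### A.3. Proof of Theorems 2.2, 2.4 and 3.1

We first locate the mass of $\mu$. By Carathéodory's theorem, some measure with at most $r$ atoms has the same integrals of $v$ as a maximizer of $\ell$. As in Lemma A.2, its value is at least $\ell^*-1/4$. Pad it to $r$ atoms with zero weights. Increase each weight by an amount in $(2^{-4M},2^{1-4M})$, and move each atom by at most $2^{-4M}$. By (K1), these changes lower $\ell$ by at most one and sweep out a set of $\rho^{\otimes r}$-measure $e^{-O(M^2)}$. Hence
$$I_r\ge e^{\ell^*-O(M^2)}.$$

By (P1) or (3.1), $c_k/c_r\le\exp(M^{O(1)})$ for $k\le\bar k$. We can thus fix an integer $T=M^{O(1)}$, with $T\ge M^3$, such that
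$$\sum_{k\le\bar k}c_k\,e^{\ell^*-T/2}\le2^{-2M}c_rI_r .\tag{A.3}$$
For a large constant integer $W$, let $\Omega=(\delta,W]\times\Theta$ and
$$\begin{aligned}\mathcal R&=\{G:\ 2^{-4M}\le|G|\le W,\ \ell(G)\ge\ell^*-T\},\\ \mathcal R_0&=\{G:\ 2^{-4M}\le|G|\le W-1,\ \ell(G)\ge\ell^*-T+1\}.\end{aligned}$$
For $k\le\bar k$, Lemma A.1 gives
$$\mathsf P(|G_z|<2^{-4M}\mid k)\le N2^{-4M},\qquad \mathsf P(|G_z|>W-1\mid k)\le2^{n+k}e^{-N(W-2)/2}.$$
Both bounds are at most $2^{-2M}$. Also $\rho(\Omega)=O(M)$, so $e\,\rho(\Omega)^k\le e^{T/2}$ for $k\le\bar k$. Together with (A.3), this yields
$$\mu(k>\bar k\ \text{ or }\ G_z\notin\mathcal R_0)\le4\cdot2^{-2M}Z .\tag{A.4}$$

The following proposition is proved in Section A.5.

**Proposition A.4.** *For each $k\le r$ there is a function $g_k\ge0$, supported on $\Omega^k$, such that*

*(i) $g_k(z)\ge e^{\ell(G_z)}\prod_j\rho(z_j)$ whenever $G_z\in\mathcal R$;*

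*(ii) $J_k:=\int g_k\le e^{O(M)}(I_k+e^{\ell^*-T/2})$;*

*(iii) evaluating $g_k$ and $J_k$, and sampling from $g_k/J_k$, are fast.*

**The target.** Put $\tilde\mu_k=\mu_k$ for $k\le r$. For $k>r$, put
$$\tilde\mu_k(z)=\binom kr\frac{\mathbf 1\{[r]\text{ is admissible}\}}{\alpha(z)}\,\mu_k(z).$$
By symmetry, $\tilde\mu$ and $\mu$ induce the same measure on $(k,G_z)$. For $k\le\bar k$, computing $\alpha(z)$ by listing all subsets is fast.

**The proposal.** Let $\sigma_j$ be $\rho^{\otimes j}$ restricted to $\{\sum w\le W\}$ for the MFM, and to $\Omega^j$ for the DP. After normalization, its atoms are i.i.d. from $H$. Its weights are $W$ times the first $j$ coordinates of a $\mathrm{Dirichlet}(\gamma,\dots,\gamma,1)$ vector for the MFM, and are i.i.d. log-uniform for the DP. We claim that
$$c_k|\sigma_{k-r}|\le e^{O(M)}c_r\qquad(r<k\le\bar k).\tag{A.5}$$
Write $j=k-r$. For the DP,
$$c_k|\sigma_j|/c_r\le\{\kappa\log(W/\delta)\}^j/j!\le(W/\delta)^\kappa.$$
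For the MFM, with $a=j\gamma$, the calculation in Lemma A.3 gives
$$\frac{c_k|\sigma_j|}{c_r}\le\binom kr\,W^a\,\frac{N^a\,\Gamma(n+r\gamma)}{\Gamma(n+r\gamma+a)} .$$
Log-convexity gives $\Gamma(n+r\gamma+a)/\Gamma(n+r\gamma)\ge\max\{n^a,\Gamma(a+1)\}$. The last fraction is therefore at most $2^a$ if $n\ge M$, and at most $(2M)^a/\Gamma(a+1)\le e^{2M}$ otherwise. This proves (A.5).

Define $\bar\mu_k=c_kg_k$ for $k\le r$, $\bar\mu_k=0$ for $k>\bar k$, and
$$\bar\mu_k(z)=e\,c_k\binom kr(2k/r)^r\,g_r(z')\,\sigma_{k-r}(z_{r+1},\dots,z_k)\qquad(r<k\le\bar k).$$
To sample from the last density, draw $z'$ and $(z_{r+1},\dots,z_k)$ independently and invert the translation of Lemma A.2. Some of the resulting weights may be at most $\delta$, in which case $\tilde\mu_k(z)=0$.

The mass of each $\bar\mu_k$ is explicit. By (A.3), (A.5) and Proposition A.4(ii), the total mass $J$ of $\bar\mu$ satisfies
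$$J\le e^{O(M)}\sum_{k\le r}c_kJ_k\le e^{O(M)}Z .$$
If $G_z\in\mathcal R_0$ and $[r]$ is admissible, then $G_{z'}\in\mathcal R$. So (A.1) and Proposition A.4(i) show that $\tilde\mu_k\le\bar\mu_k$ almost everywhere on $\{G_z\in\mathcal R_0\}$, for every $k\le\bar k$.

**Rejection sampling.** Draw $(k,z)$ from $\bar\mu/J$, and accept it with probability $\min\{1,\tilde\mu_k(z)/\bar\mu_k(z)\}$. An accepted draw has density proportional to $\min(\tilde\mu,\bar\mu)$. By (A.4), its law is within $4\cdot2^{-2M}$ of $\tilde\mu/Z$ in total variation, and the acceptance probability $p_{\rm acc}$ satisfies
$$(1-4\cdot2^{-2M})Z\le J\,p_{\rm acc}\le Z .$$
In particular, $p_{\rm acc}\ge e^{-O(M)}$. Run $e^{CM}$ trials with $C$ large. With probability at least $1-2^{-2M}$ some trial is accepted, and we use the first such trial to draw the partition. Let $\widehat Z$ be $J$ times the fraction of accepted trials. By Chebyshev's inequality, $\widehat Z/Z=1+O(2^{-2M})$ with probability at least $1-2^{-2M}$.

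**Rounding.** A trial makes discrete choices with computable probabilities. It then draws $O(M)$ real variables from power laws on intervals of length at least $e^{-O(M)}$, from a Dirichlet law, and from $H$. The last can be sampled by rejection from the uniform law.

After denominators are cleared, each determinant and each test of a weight or of admissibility is a nonzero integer polynomial in these variables, of degree at most $D_0=M^{O(1)}$. The test $\sum_{j\in S}w_j^S/w_j\le k$ is nontrivial because the sum tends to $r$ as the weights outside $S$ tend to zero. For $s\le1$, such a polynomial is smaller than $s^{D_0}$ in absolute value only on a set of Lebesgue measure $e^{O(M)}s$. To see this, factor it in its last variable and apply induction to the leading coefficient.

Given the discrete choices, the variables have a density whose $L^{1+c}$ norm is at most $\exp(M^{O(1)})$, for some constant $c>0$. By Hölder's inequality, with probability at least $1-e^{-M^2}$, all these polynomials and all weights exceed $\exp(-M^{O(1)})$ in absolute value. Working with $e^{CM}$ bits therefore reproduces every decision of the ideal algorithm, except with total probability $2^{-2M}$.

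All the errors add up to $O(2^{-2M})\le\epsilon/2$. For one-parameter kernels, the theorems follow once Proposition A.4 is proved. ∎

### A.4. Integration over exchangeable atoms

In this section, $z$ consists of $k$ blocks of at most three real variables and ranges over a box with rational endpoints. The reference measure $\lambda$ has density $\prod_xx^{\gamma_x-1}$, where the product is over the variables. A weight variable has $\gamma_x=\gamma$ and ranges within $[\delta,W]$. Every other variable has $\gamma_x=1$.

Fix an integer $\Delta$, and assign to each variable $x$ a positive integer degree $\omega_x$ dividing $\Delta$. Degrees of polynomials refer to this grading. Let $V$ be a rational polynomial with $\deg V<\Delta$.

Let $\mathfrak N$ be the number of monomials of degree at most $7k\Delta$. If $V$, the box, $\lambda$ and the grading are invariant under permutations of the blocks, we count monomials only up to these permutations.

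**Lemma A.5.** *The integral $\int e^Vd\lambda$ can be computed deterministically, to within a factor of $2$, in time polynomial in $\mathfrak N$, $k$, $\Delta$, $\sup|V|$ and the length of the input.*

*Proof.* Put $d_x=\Delta/\omega_x$ and
$$U=V+\xi\sum_xx^{d_x},$$
where the rational number $\xi>0$ has polynomial length and is so small that $|U-V|\le0.1$ on the box. For a polynomial $f$, let $\langle f\rangle_s=\int fU^sd\lambda$. If $f$ is a monomial, call $s\Delta+\deg f$ the *level* of $\langle f\rangle_s$. We write $\equiv$ for equality up to an explicit linear combination of terms of strictly lower level.

Let $f$ be a monomial in which $x$ has exponent $j_x$. Since $\deg V<\Delta$,
$$\langle f\rangle_{s+1}\equiv\xi\sum_x\langle x^{d_x}f\rangle_s .\tag{A.6}$$
Suppose that $j_x\ge2$ and that $x$ ranges over $[x_-,x_+]$. Put $P=(x-x_-)(x-x_+)f/x$. This polynomial is divisible by $x$ and has leading term $xf$. The function $PU^{s+1}x^{\gamma_x-1}$ vanishes at both endpoints. Integrating its derivative in $x$ gives
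$$\big\langle\partial_xP+(\gamma_x-1)P/x\big\rangle_{s+1}+(s+1)\langle P\,\partial_xU\rangle_s=0 .$$
The two polynomials here have leading terms $(j_x+\gamma_x)f$ and $\xi d_xx^{d_x}f$. Hence
$$\xi\langle x^{d_x}f\rangle_s\equiv-\frac{j_x+\gamma_x}{(s+1)d_x}\,\langle f\rangle_{s+1}\qquad(j_x\ge2).\tag{A.7}$$
Substituting into (A.6),
$$\Big\{1+\sum_{x:\,j_x\ge2}\frac{j_x+\gamma_x}{(s+1)d_x}\Big\}\langle f\rangle_{s+1}\equiv\xi\sum_{x:\,j_x\le1}\langle x^{d_x}f\rangle_s .\tag{A.8}$$
The factor in braces is at least one.

Call $f$ *reduced* if $j_x\le d_x+1$ for all $x$. We compute the quantities $\langle f\rangle_s$ in order of increasing level. Within a level we proceed in two stages.

1. Take the reduced monomials in order of increasing $s$. For $s=0$, the integral is a product of elementary one-dimensional integrals. For $s>0$, use (A.8). If $f$ is reduced, so are the monomials displayed on its right side.
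2. Take the other monomials in order of increasing degree. Each has the form $x^{d_x}f$ with $j_x\ge2$, so (A.7) expresses its integral through quantities already computed.

A reduced monomial has degree at most $6k\Delta$. Stage 1 therefore calls only on monomials of degree at most $7k\Delta$, including those hidden in $\equiv$. Stage 2 never raises the degree. In the symmetric case, $\langle f\rangle_s$ is unchanged when the blocks of $f$ are permuted, so we store it once, with the blocks sorted. Computing $\langle1\rangle_s$ for all $s\le S$ thus needs at most $(S+1)\mathfrak N$ table entries.

Each entry is a combination of polynomially many earlier entries, with coefficients at most exponential in the length of the input and the other parameters. Rounding errors grow by at most the product of these factors over the table. Polynomially many bits therefore give any exponentially small absolute error.

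Finally, $\int e^Ud\lambda=\sum_s\langle1\rangle_s/s!$, and this integral is at least $|\lambda|e^{-\sup|U|}$. Truncating the series at $S=O(1+\sup|V|)$ gives relative error at most $0.1$. ∎

The next lemma is the usual passage from counting to sampling [14].

**Lemma A.6.** *Suppose that $k=O(M)$, that the sides of the box have lengths between $e^{-O(M)}$ and $O(1)$, and that the parameters in Lemma A.5 and the Lipschitz constant of $V$ are $e^{O(M)}$. Then there is a function $g$ with $e^V\le g\le C^ke^V$ such that evaluating $g$, computing $\int g\,d\lambda$, and sampling from the normalized measure $g\,d\lambda$ are fast.*

*Proof.* Cut the range of each block into $e^{O(M)}$ equal cells, so small that moving one block within a cell changes $V$ by at most one. For cell centers $y_1,\dots,y_j$, let $Y(y_1,\dots,y_j)$ be the integral of $e^V$ over the remaining blocks. Fixing blocks does not raise the degree and preserves any symmetry among the others. Lemma A.5 therefore gives an approximation $\widehat Y$ within a factor of $2$.

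Choose cells one block at a time. After $y_1,\dots,y_j$, choose the cell with center $y$ with probability proportional to $\lambda(\text{cell})\widehat Y(y_1,\dots,y_j,y)$. The normalizing sum is within a factor $2e$ of $Y(y_1,\dots,y_j)$. At the end, draw $z$ from $\lambda$ conditioned on the chosen cells.

The resulting density $\pi$ with respect to $\lambda$ is fast to evaluate. The ratios telescope, so $\pi$ is within a factor $(4e^2)^k$ of $e^V/Y(\emptyset)$. Take $g=2(4e^2)^k\widehat Y(\emptyset)\pi$. ∎

### A.5. Proof of Proposition A.4

Let $\mathcal G=\{G:2^{-4M}\le|G|\le W\}$, and define
$$F_G(t)=\int K(t,\theta)\,G(d\theta),\qquad d(G,G')=\sup_{|t|\le M}|\log F_G(t)-\log F_{G'}(t)| .$$
The function $\log F_G$ is convex and $1$-Lipschitz on $\mathbb R$. Put $\eta=T^{-5}$, so that $\log(1/\eta)=O(\log M)$.

**Lemma A.7.** *One can list $\exp\{O(\sqrt M\log^2M)\}$ measures, each of mass at least $e^{-O(M)}$, such that every $G\in\mathcal G$ has $d(G,B)\le\eta$ for some listed $B$.*

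*Proof.* Let $a=\sqrt M$ and $\psi=\log F_G$. Cover $[-M,M]$ by $O(\sqrt M)$ intervals $[c-a/2,c+a/2]$, with $c$ running over consecutive multiples of $a$. Put
$$\chi_c=\tfrac12\{\psi(c+a)+\psi(c-a)\}-\psi(c)\ge0,\qquad p_c=\lceil3\chi_c+\log_2(16/\eta)\rceil .$$
The sum of the $\chi_c$ telescopes and is at most $a$. Hence $\sum_cp_c=O(\sqrt M\log M)$. By Carathéodory's theorem, there is a measure $G'$ with $O(\sqrt M\log M)$ atoms and the same mass as $G$ such that, for every $c$,
$$F_{G'}(c\pm a)=F_G(c\pm a),\qquad F^{(j)}_{G'}(c)=F^{(j)}_G(c)\quad(0\le j<p_c).$$

Fix $c$, and let $l$ be the affine function with $l(\pm1)=\psi(c\pm a)$. Define the entire function $\varphi(\zeta)=F_G(c+a\zeta)e^{-l(\zeta)}$, and define $\tilde\varphi$ in the same way from $G'$. Both are log-convex on the real line and equal to one at $\pm1$. Since $|\varphi(\zeta)|\le\varphi(\operatorname{Re}\zeta)$, and likewise for $\tilde\varphi$, both are bounded by one on the unit disc. Their difference vanishes to order $p_c$ at zero. The Schwarz lemma gives
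$$|\varphi(\zeta)-\tilde\varphi(\zeta)|\le2^{1-p_c}\qquad(|\zeta|\le1/2).$$
Also $\log\varphi(0)=-\chi_c$, so convexity gives $\varphi\ge e^{-2\chi_c}$ on $[-1/2,1/2]$. It follows that $|F_{G'}/F_G-1|\le\eta/8$ on $[-M,M]$.

Now delete the atoms of $G'$ with weight below $2^{-12M}$. Each deletion changes $F_{G'}$ by a relative amount at most $2^{-8M}e^{4M}\le4^{-M}$. Round the remaining log-weights to multiples of $\eta/8$, and round the atoms to a grid of mesh $\eta/(CM)$. The result is within distance $\eta$ of $G$. Each atom and its weight now have $M^{O(1)}$ possible values, and we list all nonempty measures of this form. ∎

**Lemma A.8.** *There is a fast construction of $e^{O(M)}$ functions $Q_B(G)$ with the following properties. Each is a polynomial of degree two in $|G|$ and in $e^{O(M)}$ values $F_G(t)$, $|t|\le M$, with coefficients bounded by $e^{O(M)}$. Moreover,*

*(i) $Q_B(G)\le\max\{\ell(G),\ell^*-4T\}$ for every $B$ and every finite measure $G$;*

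*(ii) $\max_BQ_B(G)\ge\ell(G)-31$ for every $G\in\mathcal R$.*

*Proof.* Let $\mathcal T=T^{-2}\mathbb Z\cap[-M,M]$, which has at most $T^3$ points. For each $B$ in the list of Lemma A.7, define the convex penalty
$$P_B(G)=T^5\sum_{t\in\mathcal T}\{F_G(t)/F_B(t)-1\}^2 .$$
Since $\log(F_G/F_B)$ is $2$-Lipschitz,
$$d(G,B)\le\eta\ \Rightarrow\ P_B(G)\le1,\qquad P_B(G)\le4T\ \Rightarrow\ d(G,B)\le5/T^2 .\tag{A.9}$$

Compute $G_B\in\mathcal G$ that maximizes $\ell-P_B$ over $\mathcal G$ to within one, and let $s_B$ be its value. This is fast. Indeed, restricting the atoms to a grid of mesh $e^{-CM}$ loses at most $1/2$. What remains is to maximize a concave $e^{O(M)}$-Lipschitz function of $e^{O(M)}$ nonnegative weights whose sum lies in $[2^{-4M},W]$. Projected gradient ascent reaches accuracy $1/2$ in $e^{O(M)}$ steps.

A maximizer of $\ell$ lies in $\mathcal G$, so (A.9) gives $\ell^*-2\le\max_Bs_B\le\ell^*$. We can therefore retain a sublist that contains every $B$ with $s_B\ge\ell^*-T-2$, and only measures $B$ with $s_B\ge\ell^*-2T$. For a retained $B$, we have $P_B(G_B)\le2T$ and $\ell(G_B)\ge\ell^*-2T$. Put $u_i=F_G(t_i)/F_{G_B}(t_i)-1$ and
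$$Q_B(G)=\sum_{i=1}^n\Big\{\log F_{G_B}(t_i)+u_i-\Big(\frac12+\frac1T\Big)u_i^2\Big\}-N|G|-P_B(G).$$
This is a concave quadratic of the stated form, and $Q_B(G_B)=s_B$.

If $P_B(G)\le4T$, then $|u_i|\le1/T$ by (A.9). Using $|\log(1+u)-u+u^2/2|\le|u|^3$, we obtain
$$0\le\ell(G)-P_B(G)-Q_B(G)\le\frac2T\sum_iu_i^2 .\tag{A.10}$$
This proves (i) when $P_B(G)\le4T$. Otherwise, the segment from $G_B$ to $G$ contains a point $G'$ with $P_B(G')=4T$. By (A.10), $Q_B(G')\le\ell^*-4T<Q_B(G_B)$. Concavity then gives $Q_B(G)\le Q_B(G')$, which proves (i).

For (ii), let $G\in\mathcal R$, and choose $B$ with $d(G,B)\le\eta$. Then $s_B\ge\ell^*-T-2$, so $B$ is retained. Comparing with the midpoint,
$$\frac{3T}2\ge\ell\Big(\frac{G+G_B}2\Big)-\frac{\ell(G)+\ell(G_B)}2=\frac12\sum_i\log\Big\{1+\frac{u_i^2}{4(1+u_i)}\Big\}\ge\frac1{10}\sum_iu_i^2 .$$
Now (A.10) and $P_B(G)\le1$ give $Q_B(G)\ge\ell(G)-31$. ∎

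*Proof of Proposition A.4.* In $Q_B(G_z)$, replace each $K(t,\cdot)$ by its Chebyshev interpolant of a sufficiently large degree $D=O(M)$. Add $\sum_j\log h_\beta(\theta_j)$, and round the coefficients symmetrically. This gives a rational polynomial $V_B$, invariant under permutations of the atoms, with
$$\Big|V_B(z)-Q_B(G_z)-\sum_j\log h_\beta(\theta_j)\Big|\le1\qquad(z\in\Omega^k).$$
Its length, supremum and Lipschitz constant are $e^{O(M)}$.

Give each $w_j$ degree $D$ and each $\theta_j$ degree one. Since $Q_B$ is quadratic, $\deg V_B\le4D$, and we take $\Delta=5D$.

It remains to bound $\mathfrak N$. Write a monomial as $\prod_jw_j^{a_j}\theta_j^{Db_j+c_j}$ with $0\le c_j<D$. After permuting the atoms, we may assume $c_1\le\dots\le c_k$. There are $\binom{k+D-1}k$ such sequences. If the degree is at most $35kD$, then $\sum_j(a_j+b_j)\le35k$, which leaves $\binom{37k}{2k}$ choices for the other exponents. Therefore
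$$\mathfrak N\le\binom{k+D-1}{k}\binom{37k}{2k}\le2^{38k+D}=e^{O(M)} .$$

Lemma A.6 now provides functions $g_B$ with $e^{V_B}\le g_B\le C^ke^{V_B}$. For a large constant $C'$, set
$$g_k(z)=(C')^k\sum_Bg_B(z)\prod_jw_j^{\gamma-1}.$$
Since $h$ and $h_\beta$ agree up to a constant factor, Lemma A.8(ii) gives property (i). Lemma A.8(i) gives
$$J_k\le e^{O(M)}\{I_k+e^{\ell^*-4T}\rho(\Omega)^k\},$$
which implies property (ii). Property (iii) follows from Lemma A.6, because the sum has $e^{O(M)}$ terms. ∎

## Appendix B. Location-scale mixtures

We prove Theorem 2.5 and the remaining case of Theorem 3.1. Rescale the parameter rectangle to $\Theta=[-1,1]^2$, and let $K_i=f(x_i,\cdot)$. Take $M$ to be a large multiple of $m=\log(2n/\epsilon)+R^{2+c}$. Then (K1) holds, and $K_i$ is analytic and bounded by $e^{O(M)}$ on a fixed complex neighborhood of $\Theta$. By Sections A.1–A.3, it suffices to verify (K2) and Proposition A.4.

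**Condition (K2).** Expand $f(x,\theta)=\sum_ja_j(\theta)x^j$. For complex $x$, and $\theta$ in that neighborhood, $|f(x,\theta)|\le e^{C(1+|x|^2)}$. Cauchy's estimate on $|x|=\sqrt j$ gives $|a_j|\le(C/\sqrt j)^j$ for $j\ge1$.

Let $r=\lceil C_1M/\log M\rceil$. Since $R\le M^{1/(2+c)}$, we have $CR/\sqrt j\le M^{-c'}$ for all $j\ge r-1$, where $c'>0$ does not depend on $C_1\ge1$. For large $C_1$, the terms with $j\ge r-1$ therefore contribute at most $e^{-4M}$ when $|x|\le R$.

Apply Bernstein's theorem in each coordinate to replace $a_0,\dots,a_{r-2}$ by rational polynomials of degree $O(M)$. Since $(1+R)^r=e^{O(M)}$, we can make the total additional error at most $e^{-4M}$. These polynomials and the constant $1$ span a space of dimension at most $r$. Enlarging it with monomials to dimension $r$ gives (K2).

**Proposition A.4.** Cut $(\delta,W]$ into $O(M)$ intervals whose endpoints have ratio at most $1.1$, together with the interval $(0,2^{-12M}]$ in the MFM case. Cut $\Theta$ into $M^{O(1)}$ squares on which each $\log K_i$ varies by at most $0.1$. For $k\le r$, this divides $\Omega^k$ into $M^{O(k)}=e^{O(M)}$ boxes.

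In each box choose a corner $z^\circ$ with the largest weights. Discard the box if $|G_{z^\circ}|<2^{-4M}$, since it then contains no point with $G_z\in\mathcal R$. On each remaining box, (K1) gives
$$1/2\le G_z(K_i)/G_{z^\circ}(K_i)\le3/2\qquad(i\in[n]).$$
Replace the logarithm of this ratio by its Taylor polynomial of degree $O(M)$ at $1$, and replace $K_i$ by a polynomial of degree $O(M)$. This yields a rational polynomial $V$ of ordinary degree $O(M^2)$ with $|V(z)-\ell(G_z)|\le1$ on the box. Its length and supremum are $e^{O(M)}$, and so is its Lipschitz constant, by Markov's inequality for polynomials.

Give every variable degree one and take $\Delta=O(M^2)$. Even without symmetry,
$$\mathfrak N\le\binom{7k\Delta+3k}{3k}=M^{O(k)}=e^{O(M)}.$$
Apply Lemma A.6 on each box, add the resulting functions, and multiply by $C^k\prod_jw_j^{\gamma-1}$. This gives $g_k$ with properties (i) and (iii), and with $J_k\le e^{O(M)}I_k$. ∎
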